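\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Se{\mathcal{S}}
\newcommand\X{\underline{X}}
\DeclareMathOperator{\QM}{QM}

\begin{document}
\title{STABILITY OF QUADRATIC MODULES FROM A NORM ESTIMATE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Netzer concerns basic closed semi-algebraic sets containing finitely many \textit{tentacles} on whose union only the constant polynomials are bounded. It expresses this condition by linear inequalities, and it says that every finitely generated quadratic module describing such a set is stable, is closed and, in two or more variables, fails the Strong Moment Property.

We give a short proof of the whole theorem. It rests on one estimate: in fixed degree, the values of a polynomial on a ball bound its coefficients. We use no gradings, filtrations or real closed fields, and neither the closedness theorem of Powers and Scheiderer nor Scheiderer's theorem on the Moment Problem. The proof yields an explicit linear degree bound, and a nonnegative polynomial of degree six outside the quadratic module.
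\end{abstract}
\maketitle

\section{Introduction}

A system of polynomial inequalities has a geometric and an algebraic side. For $f_1,\ldots,f_s\in\R[\X]=\R[X_1,\ldots,X_n]$ and $f_0=1$, these are the set
$$S=\Se(f_1,\ldots,f_s)=\{x\in\R^n\mid f_i(x)\geq 0\mbox{ for all }i\}$$
and the quadratic module
$$M=\QM(f_1,\ldots,f_s)=\Big\{\sum_{i=0}^s\sigma_if_i\ \Big|\ \sigma_i\mbox{ sums of squares}\Big\},$$
which is said to \textit{describe} $S$. Three questions about $M$ come up regularly. Can the degrees of the $\sigma_i$ be bounded in terms of the degree of the represented polynomial, that is, is $M$ stable? Is $M$ closed? Does every linear functional that is nonnegative on $M$ come from a measure on $S$?

Netzer \cite[Theorem 5.4]{n1} answered all three questions for sets with enough tentacles going to infinity. His proof introduces several kinds of stability with respect to gradings, characterizes one of them by the highest degree parts of the generators, and combines different gradings through coverings of filtrations. This settles the first question. For the other two he invokes general theorems on stable quadratic modules, due to Powers and Scheiderer \cite{ps} and to Scheiderer \cite[Theorem 5.4]{s}. The latter is proved with the help of non-archimedean real closed fields.

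The first step has been revisited since. The simplest treatment we know, and the one closest to ours, is by Mondal and Netzer \cite[Lemma 1.7 and Section 2]{mn}. They use that a nonnegative summand is dominated by the sum, measure growth along suitable curves in the tentacles, and apply the finite generation of the semigroup of lattice points in a rational cone. Schulze \cite[Section 4.2]{sz} argues directly for $n=2$, and Plaumann and Scheiderer \cite{pls} obtain a generalization from toric completions. For the Moment Problem, all of these works still rely on \cite{s}.

In this note we answer the three questions with the same tool, the equivalence of norms on a finite dimensional space. In Section \ref{tent} we apply it far out on a tentacle. It bounds each monomial of a dominated polynomial separately, and adding these bounds gives stability. No curve has to be chosen, and no finiteness theorem is needed. In Section \ref{main} we apply it on a fixed ball, which gives closedness, and on a shrinking ball, which excludes the Strong Moment Property. These two short arguments take the place of \cite{ps} and \cite{s} in the proof of Netzer's theorem (Theorem \ref{all}). We do not reprove those results for lower dimensional sets, which the theorem does not involve. Beyond linear algebra and the Bolzano--Weierstrass Theorem, we only assume Carath\'eodory's Theorem and the separation of convex sets.

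Several ideas are borrowed. Domination of the summands is taken from \cite{mn}, and the use of a theorem of the alternative from \cite{n1}. The compactness in Lemma \ref{comp} is the classical way to prove closedness, see \cite{bcj,ps}. That closedness of a cone can be tested along lines is known \cite[Section 1]{cmn}; we verify it directly with a basis of squares. Reznick \cite{r} rescaled a nonnegative polynomial and passed to a limit of sums of squares in order to exclude uniform denominators in Hilbert's 17th Problem, and Proposition \ref{smp} adapts this device. It is a counterpart over $\R$ of the infinitesimal method of \cite{s}. To our recollection, the same dilation, with an infinitesimal factor and Tarski's transfer principle, is used for stable quadratic modules in the lecture notes \cite{n2}.

\section{Notations and Preliminaries}

Let $n\geq1$, $A=\R[\X]$ and $\N=\{0,1,2,\ldots\}$. For $d\in\N$ we denote by $A_d$ the space of polynomials of total degree at most $d$, and by $\sum A_d^2$ the set of sums of squares of its elements. We write $p=\sum_\alpha p_\alpha\X^\alpha$ and call $\alpha\in\N^n$ an \textit{exponent} of $p$ if $p_\alpha\neq0$.

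The quadratic module $M=\QM(f_1,\ldots,f_s)$ is \textit{stable} if for each $d$ there is an $e$ such that every element of $M\cap A_d$ can be written as $\sum_i\sigma_if_i$ with $\sigma_i\in\sum A_e^2$. The word \textit{closed} refers to the finest locally convex topology of $A$, in which every convex, symmetric and absorbent set is a neighborhood of $0$. By the Hahn--Banach separation theorem, $M$ is closed if and only if each $f\notin M$ admits a linear functional $L$ with $L\geq0$ on $M$ and $L(f)<0$, that is, if and only if $M=M^{\vee\vee}$. Finally, $M$ has the \textit{Strong Moment Property} if each linear functional that is nonnegative on $M$ is given by a positive Borel measure on $\Se(f_1,\ldots,f_s)$.

Let $K\subseteq\R^n$ be compact with nonempty interior. Then $\|p\|_K=\max_K|p|$ is a norm on $A_d$, and it is equivalent to the maximum norm of the coefficients. So there is a constant $C$, depending only on $K$ and $d$, with
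\begin{equation}\label{norm}
|p_\alpha|\leq C\,\|p\|_K\qquad\mbox{for all }p\in A_d\mbox{ and all }\alpha.
\end{equation}

We need two classical facts on sums of squares, and recall their proofs.

\begin{lemma}\label{comp}
If a sequence in $\sum A_d^2$ is uniformly bounded on a closed ball $B$ of positive radius, then a subsequence converges pointwise on $\R^n$ to a sum of squares.
\end{lemma}
\begin{proof}
Diagonalizing a Gram matrix, write the $k$-th member as $g_{k,1}^2+\cdots+g_{k,N}^2$ with $g_{k,l}\in A_d$ and $N=\dim A_d$. The $g_{k,l}$ are uniformly bounded on $B$. By \eqref{norm} their coefficients are bounded, so they converge along a subsequence of the $k$.
\end{proof}

\begin{lemma}[Motzkin \cite{m}]\label{motz}
For $n\geq2$, the polynomial
$$h=1+X_1^4X_2^2+X_1^2X_2^4-3X_1^2X_2^2$$
is nonnegative on $\R^n$ and is not a sum of squares.
\end{lemma}
\begin{proof}
Nonnegativity is the inequality of the arithmetic and geometric mean. Suppose $h=\sum_l g_l^2$. Setting the other variables to zero, we may assume $n=2$. Each $g_l$ has degree at most $3$ and is bounded, hence constant, on both axes. So $g_l=a_l+X_1X_2u_l$ with $a_l\in\R$ and $u_l\in A_1$. Comparing the coefficients of $X_1^2X_2^2$ gives $-3=\sum_l u_l(0)^2$, which is impossible.
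\end{proof}

\section{Degree Bounds from Tentacles}\label{tent}

For $z\in\Z^n$ and $\lambda>0$ put $\lambda^zx=(\lambda^{z_1}x_1,\ldots,\lambda^{z_n}x_n)$. As in \cite{n1}, a \textit{tentacle} is a set
$$T_{K,z}=\{\lambda^zx\mid\lambda\geq1,\ x\in K\},$$
where $K\subseteq\R^n$ is compact with nonempty interior.

\begin{lemma}\label{grow}
Let $p,q\in A$ satisfy $|p|\leq q$ on $T_{K,z}$. Then for each exponent $\alpha$ of $p$ there is an exponent $\beta$ of $q$ with $z\cdot\alpha\leq z\cdot\beta$.
\end{lemma}
\begin{proof}
The polynomials $p(\lambda^z\X)$ all have the same degree. So \eqref{norm} gives one constant $C$ such that, for all $\lambda\geq1$,
$$|p_\alpha|\,\lambda^{z\cdot\alpha}\leq C\,\|p(\lambda^z\X)\|_K\leq C\,\|q(\lambda^z\X)\|_K\leq C\sum_\beta|q_\beta|\,\|\X^\beta\|_K\,\lambda^{z\cdot\beta}.$$
Now let $\lambda\to\infty$.
\end{proof}

We write $w\succ0$ if all entries of the vector $w$ are positive.

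\begin{proposition}\label{equiv}
For a union $T=\bigcup_{j=1}^mT_{K_j,z^{(j)}}$ of $m\geq1$ tentacles, the following are equivalent:
\begin{itemize}
\item[(i)] There are $r_1,\ldots,r_m\in\N$ with $r_1z^{(1)}+\cdots+r_mz^{(m)}\succ0$.
\item[(ii)] There is $c\in\N$ such that for all $d\in\N$, $p\in A$ and $q\in A_d$,
$$|p|\leq q\mbox{ on }T\quad\Rightarrow\quad p\in A_{cd}.$$
\item[(iii)] Every polynomial that is bounded on $T$ is constant.
\end{itemize}
Given {\rm (i)}, one can take $c=\sum_jr_j\mu_j$, where $\mu_j=\max\{0,z_1^{(j)},\ldots,z_n^{(j)}\}$.
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Let $\alpha$ be an exponent of $p$. Lemma \ref{grow} gives $z^{(j)}\cdot\alpha\leq\mu_jd$ for all $j$. The entries of $\sum_jr_jz^{(j)}$ are at least $1$, so
$$\alpha_1+\cdots+\alpha_n\leq\sum_jr_j\,z^{(j)}\cdot\alpha\leq cd.$$

(ii)$\Rightarrow$(iii). This is the case $d=0$.

(iii)$\Rightarrow$(i). We follow the usual proof of Gordan's alternative. Let $P\subseteq\R^m$ be the convex hull of the unit vectors $e_1,\ldots,e_m$ and the vectors $v_k=(z_k^{(1)},\ldots,z_k^{(m)})$, $k=1,\ldots,n$. Suppose $0\in P$. By Carath\'eodory's Theorem, $0$ is a convex combination of affinely independent vectors from this list. The weights are the unique solution of a rational linear system, so they are rational. Clearing denominators, we get
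$$\sum_k\delta_kv_k+\sum_j\gamma_je_j=0\qquad\mbox{with }0\neq(\delta,\gamma)\in\N^n\times\N^m.$$
Thus $\delta\neq0$ and $z^{(j)}\cdot\delta=-\gamma_j\leq0$ for all $j$. Since $(\lambda^zx)^\delta=\lambda^{z\cdot\delta}x^\delta$, the monomial $\X^\delta$ is bounded on $T$, contrary to (iii).

So $0\notin P$, and some $r\in\R^m$ satisfies $r\cdot e_j>0$ and $r\cdot v_k>0$ for all $j,k$. These inequalities are strict and homogeneous, so $r$ can be chosen rational, and then integral. As $r\cdot v_k$ is the $k$-th entry of $\sum_jr_jz^{(j)}$, this proves (i).
\end{proof}

\section{Stability, Closedness and the Moment Problem}\label{main}

Let $T$ satisfy the conditions of Proposition \ref{equiv}, with $c$ as in (ii). Let $M=\QM(f_1,\ldots,f_s)$ describe a set $S\supseteq T$, where generators equal to zero are discarded. Since $S$ has interior points, it contains a point $a$ at which $f_1\cdots f_s$ does not vanish, so all $f_i(a)$ are positive. Positive constant factors can be absorbed into the sums of squares. Hence we may assume
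$$f_0,\ldots,f_s\geq1\quad\mbox{on a closed ball $B$ with center $a$ and positive radius.}$$

\begin{proposition}\label{bound}
Let $f=\sum_i\sigma_if_i\in A_d$, with sums of squares $\sigma_i$. Then
$$\sigma_i\in\sum A_{cd}^2\qquad\mbox{and}\qquad 0\leq\sigma_i\leq f\mbox{ on }B$$
hold for all $i$. In particular, $M$ is stable.
\end{proposition}
\begin{proof}
If $g^2$ is one of the squares in $\sigma_i$, then $0\leq g^2f_i\leq\sigma_if_i\leq f$ on $S$. From $T\subseteq S$ and (ii) we get $g^2f_i\in A_{cd}$, hence $g\in A_{cd}$. The second claim follows since $B\subseteq S$ and $f_i\geq1$ on $B$.
\end{proof}

\begin{proposition}\label{closed}
$M$ is closed.
\end{proposition}
\begin{proof}
First let $f,q\in A$ and suppose $f+q/k=\sum_i\sigma_{k,i}f_i\in M$ for all integers $k\geq1$. By Proposition \ref{bound}, Lemma \ref{comp} applies to each of the sequences $(\sigma_{k,i})_k$. The limit along a common subsequence shows $f\in M$.

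Now let $f\notin M$. The squares span $A$, as $4p=(p+1)^2-(p-1)^2$, so $A$ has a basis $q_1,q_2,\ldots$ consisting of squares. By the first paragraph we can choose $\varepsilon_1,\varepsilon_2,\ldots>0$, one after the other, such that
$$f+\varepsilon_1q_1+\cdots+\varepsilon_Nq_N\notin M\qquad\mbox{for all }N.$$
The finite sums $u=\sum_{l\leq N}t_lq_l$ with $|t_l|<\varepsilon_l$ and $N$ arbitrary form a convex, symmetric and absorbent set $U$. No $f+u$ lies in $M$, since adding $\sum_{l\leq N}(\varepsilon_l-t_l)q_l\in M$ to it gives an element outside $M$. So the neighborhood $f+U$ of $f$ misses $M$.
\end{proof}

\begin{proposition}\label{smp}
Let $n\geq2$ and let $h$ be the Motzkin polynomial. Then $h_k=h(k(\X-a))$ lies outside $M$ for some integer $k\geq1$, and $M$ does not have the Strong Moment Property.
\end{proposition}
\begin{proof}
Suppose $h_k=\sum_i\sigma_{k,i}f_i\in M$ for all $k\geq1$. Substituting $a+\X/k$ for $\X$ gives
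$$h=\sum_i\tau_{k,i}\cdot f_i(a+\X/k),\qquad\mbox{where }\tau_{k,i}=\sigma_{k,i}(a+\X/k).$$
The map $x\mapsto a+x/k$ sends the ball $B-a$ into $B$. So Proposition \ref{bound} yields $\tau_{k,i}\in\sum A_{6c}^2$ and $0\leq\tau_{k,i}\leq h$ on $B-a$. By Lemma \ref{comp}, along a common subsequence the $\tau_{k,i}$ converge pointwise to sums of squares $\tau_i$. Then $h=\sum_if_i(a)\tau_i$ is a sum of squares, contradicting Lemma \ref{motz}.

Hence some $h_k$ lies outside $M$. As $M$ is closed, there is a linear functional $L$ with $L\geq0$ on $M$ and $L(h_k)<0$. Since $h_k\geq0$ everywhere, $L$ is not given by a positive measure on $S$, or even on $\R^n$.
\end{proof}

We have now proved every part of \cite[Theorem 5.4]{n1}.

\begin{theorem}[Netzer]\label{all}
Suppose the basic closed semi-algebraic set $S\subseteq\R^n$ contains the tentacles $T_{K_1,z^{(1)}},\ldots,T_{K_m,z^{(m)}}$. The condition
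$$r_1z^{(1)}+\cdots+r_mz^{(m)}\succ0\quad\mbox{for some }r_1,\ldots,r_m\in\N$$
holds if and only if all polynomials bounded on the union of these tentacles are constant. When it holds, each finitely generated quadratic module describing $S$ is stable and closed, and for $n\geq2$ none of them has the Strong Moment Property.
\end{theorem}
\begin{proof}
The equivalence is part of Proposition \ref{equiv}. The other assertions are Propositions \ref{bound}, \ref{closed} and \ref{smp}.
\end{proof}

\section{Examples}

The proof of Proposition \ref{bound} shows that
$$\deg(\sigma_if_i)\leq c\cdot\deg(f)$$
holds in every representation of a nonzero $f\in M$, with a constant $c$ that does not depend on the generators. We compute it for two sets from \cite[Section 6]{n1}.

The set $S=\Se(X,\,Y-X^2,\,2X^2-Y)$ contains $T_{K,(1,2)}$, where $K$ is the part of $S$ with $1\leq x\leq2$. With $r_1=1$ we get $c=2$. The representation $Y=X^2+(Y-X^2)$ shows that no smaller constant works.

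The set $\Se(X,\,1-X^2Y,\,1+XY)$ contains $T_{K_1,(-1,2)}$ and $T_{K_2,(1,-1)}$, for $K_1=[0,1]^2$ and $K_2=[0,1]\times[-1,0]$. The weights $r_1=2$ and $r_2=3$ give the vector $(1,1)$, so $c=2\cdot2+3\cdot1=7$. Whichever inequalities are used to describe this set, no summand in a representation of $f\neq0$ has degree above $7\deg(f)$.

\end{document}
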